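\documentclass[12pt]{amsart}

\newcommand{\nc}{{\mathbb{C}}}
\newcommand{\nr}{{\mathbb{R}}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\underline{\mathcal M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Pf}{\operatorname{Pf}\!\int}
\newcommand{\id}{\operatorname{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Homotopy G-algebras by elementary means]
{Homotopy Gerstenhaber algebras from topological field theory by
elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Kimura, Voronov and Zuckerman that
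the BRST complex of a topological conformal field theory is a homotopy
Gerstenhaber algebra. For the minimal $G_\infty$-operad, the proof uses
Arnold's logarithmic forms and the finite part of an integral over a cube,
and does not quote the formality of little disks. We also prove the
geometric form of the theorem, constructing smooth string vertices by a
partition of unity instead of minimal area metrics.
\end{abstract}

\maketitle

The physical states of a topological conformal field theory (TCFT) form a
Gerstenhaber algebra (G-algebra). B.~Lian and G.~Zuckerman \cite{lz} found
this structure by means of vertex algebras, and E.~Getzler \cite{g} by means
of moduli spaces. Physical states are cohomology classes of the BRST complex,
and Lian and Zuckerman asked whether the complex itself carries a full system
of higher homotopies. T.~Kimura, A.~Voronov and Zuckerman \cite{kvz} answered
that the BRST complex of a tree level, $c=0$ TCFT is a $G_\infty$-algebra.
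Using the minimal area metrics of M.~Wolf and B.~Zwiebach \cite{woz}, they
pulled the theory back to the operad $\FF$ of compactified configuration
spaces, and then integrated over cells.

The statement needs a comment. The $G_\infty$-operad of \cite{kvz} was a
cellular chain operad proposed by Getzler and J.~Jones \cite{gj}, and
D.~Tamarkin later noticed that its cells do not form a cell complex.
Voronov \cite{vor} explained the error, corrected \cite{kvz}, and gave the
name $G_\infty$ to the minimal resolution of the G-operad, as is now
customary. The theorem therefore has two forms. The \emph{algebraic} form
says that this resolution acts on the BRST complex. The \emph{geometric}
form, which is what the argument of \cite{kvz} addresses, says that a TCFT
pulls back to $\FF$, so that chains in $\FF$ act. We prove both, by
independent arguments (Theorem~\ref{main} and Corollary~\ref{geom}).

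The known route to the algebraic form goes through the formality of little
disks; see \cite{gtv}, where a homotopy Batalin--Vilkovisky structure is
obtained in this way. Formality was proved by Tamarkin \cite{tam} with
Drinfeld associators, by M.~Kontsevich \cite{kon,lv} with graph complexes and
semialgebraic forms, and by D.~Petersen \cite{pet} with the
Grothendieck--Teichm\"uller group; for framed disks see \cite{sev,gs}.
Closest to us are the proofs of D.~Vaintrob \cite{vai} and of C.~Dupont,
E.~Panzer and B.~Pym \cite{dpp}. Following a suggestion of A.~Beilinson, they
model disks by logarithmic schemes, on which logarithmic forms respect
composition, and apply a Betti--de Rham comparison theorem. The use of these
forms and of the rule ``$dt/t=0$ at $t=0$'' comes from that work. J.~Alm
\cite{alm} had earlier built $A_\infty$ structures from regularized integrals
of such forms.

Our simplification is to work with the disks themselves. We insert a dilation
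by $t\in(0,1]$ at each edge of a tree of compositions, as in P.~Salvatore's
comparison of little disks with $\FF$ \cite{sal}. The logarithmic forms then
have poles only along coordinate faces of a cube, and Hadamard's finite part
turns integration into a morphism of operads. No compactification,
logarithmic scheme, associator or graph complex appears. The one substantial
result that we quote for this is V.~Arnold's description of the cohomology of
configuration spaces.

The geometric form requires a smooth morphism from $\FF$ to little disks. A
continuous one exists by Salvatore's cofibrancy theorem \cite{sal}.
E.~Hoefel \cite{hoe} gave an inductive construction by convex combinations,
and we follow his plan. His convex sets consist of disks with prescribed
centers, and he reaches the boundary through collars and Axelrod--Singer
coordinates. We prescribe only the directions in which the disks are
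separated, much as C.~Berger \cite{ber} does for little cubes. These convex
sets are open, make sense over the boundary, and are closed under
composition. A partition of unity then suffices, and the result is smooth.

\section{Homotopy G-algebras}

We work over $\nc$. Operads have components in arities $n\ge2$ only, and
operads of complexes are graded homologically. We write $C_\bullet$ for
smooth singular chains. The shuffle cross product makes $C_\bullet$ of an
operad of manifolds into an operad of complexes. Tensor factors are reordered
by the Koszul sign rule.

\subsection{Disks}

A point of the \emph{framed disks operad} $F(n)$ is an $n$-tuple of maps
$w\mapsto z_a+\lambda_a w$, with $z_a\in\nc$ and $\lambda_a\in\nc^*$, which
send the closed unit disk onto pairwise disjoint subsets of the open unit
disk. The composition $x\circ_i y$ replaces the $i$th map of $x$ by its
composites with the maps of $y$. The \emph{little disks operad} $D\subset F$
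is given by $\lambda_a>0$. By F.~Cohen's theorem \cite{coh}, its homology
$e_2=H_\bullet(D)$ is the \emph{G-operad}, whose algebras are the G-algebras.
Put
\[
C=C_\bullet(F),\qquad H=H_\bullet(F).
\]

Let $\Conf_n$ be the space of $n$ distinct labeled points in $\nc$. Arnold
\cite{arn} proved that the algebra of forms generated by the
$d\log(z_a-z_b)$ maps isomorphically onto $H^\bullet(\Conf_n)$. Let $A(n)$ be
the algebra of closed forms on $F(n)$ generated by
\[
d\log(z_a-z_b)\quad (a\ne b),\qquad d\log\lambda_a .
\]
The inclusion $F(n)\subset\Conf_n\times(\nc^*)^n$ is a homotopy equivalence,
so Arnold's theorem and the K\"unneth formula say that integration over
cycles is an isomorphism
\begin{equation}
\label{arnold}
H(n)\cong A(n)^* .
\end{equation}

\subsection{The $G_\infty$-operad}

Call an operad of complexes \emph{quasi-free} if, as a graded operad, it is
freely generated by nonnegatively graded $S_n$-modules, $n\ge2$.

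\begin{df}[{\cite[Definition 1.1]{vor}}]
The \emph{$G_\infty$-operad} is the minimal quasi-free resolution
$G_\infty\to e_2$. Its algebras are called \emph{$G_\infty$-algebras}.
\end{df}

We shall use only that $G_\infty$ is quasi-free and maps to $e_2$. The next
lemma is standard.

\begin{lm}
\label{lift}
Let $I:W\to H$ be a surjective quasi-isomorphism of operads, and let $\QQ$ be
quasi-free. Every morphism $p:\QQ\to H$ has the form $I\phi$ for a morphism
$\phi:\QQ\to W$.
\end{lm}

\begin{proof}
Define $\phi$ on generators by induction on arity and, within each arity, on
degree. If $g$ is a generator, $dg$ involves only earlier generators. Thus
$\phi(dg)$ is defined, and it is a cycle with $I\phi(dg)=p(dg)=0$. Since
$\ker I$ is acyclic, $\phi(dg)=\partial u$ with $u\in\ker I$. Choose a cycle
$c$ with $I(c)=p(g)$ and put $\phi(g)=u+c$. Do this on a basis of the
generators of the given arity $n$ and degree, and average over $S_n$.
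\end{proof}

\section{Integration as a morphism of operads}

By \eqref{arnold}, integration is a chain map $C(n)\to H(n)$ sending each
cycle to its class. It does not respect composition. We shall see that it
does so in the limit where the inserted configuration shrinks to a point.

\subsection{Finite parts}

Let $E$ be a finite set and $X$ a manifold. A \emph{logarithmic form} on
$[0,1]^E\times X$ is a sum of products of smooth forms and the forms
$dt_e/t_e$, $e\in E$. As $dt_e=t_e\cdot dt_e/t_e$, it is uniquely a sum of
exterior monomials in the $dt_e/t_e$ times smooth forms containing no $dt_e$.
Define its \emph{restriction} to $t_e=0$ or $t_e=1$ by substituting this
value of $t_e$ and putting $dt_e/t_e=0$. Restriction is multiplicative,
commutes with $d$, and is the usual one on smooth forms.

For a smooth function $f$ on $[0,1]$, Hadamard's finite part is
\[
\Pf_0^1 f(t)\,\frac{dt}{t}=\int_0^1\frac{f(t)-f(0)}{t}\,dt .
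\]
It depends smoothly on any parameters. For $f$ smooth on a cube we apply it
in each variable. The order is immaterial, since the result is the ordinary
integral of $\prod_e t_e^{-1}\prod_e(1-R_e)f$, where $R_e$ puts $t_e=0$.

Let $J$ be the complex with basis $[0]$, $[1]$, $[01]$ and
$\partial[01]=[1]-[0]$. A basis element $j$ of $J^{\otimes E}$ is an oriented
face of the cube. For $c\in C_\bullet(X)$ and a logarithmic form $\eta$,
define $\Pf_{j\times c}\eta$ by restricting $\eta$ to the face $j$,
integrating over $c$, and taking the finite part in the remaining variables.
As usual, only the component of the appropriate degree contributes. Fubini's
formula for a product of two such chains and a product of two forms is
immediate from the definition.

\begin{lm}
\label{stokes}
We have $\Pf_{j\times c}d\eta=\Pf_{\partial(j\times c)}\eta$.
\end{lm}

\begin{proof}
The part of $d$ along $X$ is handled by the ordinary Stokes formula on $c$,
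with $t$ as a parameter. The part along $t_e$ kills the terms of $\eta$
containing $dt_e/t_e$, and so do the two restrictions in $t_e$. For the other
terms, take the finite part in $t_e$ first and use
\[
\Pf_0^1 tf'(t)\,\frac{dt}{t}=f(1)-f(0). \qedhere
\]
\end{proof}

\subsection{Trees of chains}

We recall the Boardman--Vogt construction \cite{bv} for complexes \cite{bm}.
Let $T$ run over rooted trees with leaves $1,\dots,n$ in which every vertex
has at least two inputs, and let $E(T)$ be the set of internal edges. Put
$F(T)=\prod_v F(v)$ and $C(T)=\bigotimes_v C_\bullet(F(v))$, where $F(v)$ is
the space of framed disks labeled by the inputs of the vertex $v$. The cross
product lets us view elements of $C(T)$ as chains in $F(T)$. Define
\[
W(n)=\Bigl(\bigoplus_T J^{\otimes E(T)}\otimes C(T)\Bigr)\Big/\sim ,
\]
where $\sim$ allows us to contract an edge labeled $[1]$, composing the
chains at its two ends. Composition in $W$ grafts two trees and labels the
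new edge $[0]$.

The augmentation $J\to\nc$, followed by composition along the tree, is a
morphism of operads $\pi:W\to C$. The trees with one vertex give a map of
complexes $\iota:C(n)\to W(n)$ with $\pi\iota=\id$. Both are
quasi-isomorphisms. Indeed, filter $W(n)$ by the number of internal edges.
The filtration is finite, and its associated graded complex is the sum of the
complexes $(J/\nc[1])^{\otimes E(T)}\otimes C(T)$. These are acyclic unless
$T$ has one vertex.

\subsection{Integration over trees}

Define
\[
\gamma_T:(0,1]^{E(T)}\times F(T)\to F(n)
\]
by composing along $T$ with the dilation $w\mapsto t_ew$ inserted at each
internal edge $e$. Putting $t_e=1$ amounts to contracting $e$.

\begin{lm}
For $\alpha\in A(n)$, the form $\gamma_T^*\alpha$ is logarithmic.
\end{lm}

\begin{proof}
It suffices to see that $\lambda_a$ and $z_a-z_b$ pull back to monomials in
the $t_e$ times smooth functions with no zeros on $[0,1]^{E(T)}\times F(T)$.
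For $\lambda_a$ we get the product of the $t$'s and $\lambda$'s on the path
from the root to the leaf $a$. For $z_a-z_b$, let $v$ be the vertex where the
paths to $a$ and $b$ part. We get the product of the $t$'s and $\lambda$'s
between the root and $v$, times a difference of two points. These points
depend polynomially on all the variables and lie in two different disks of
the configuration at $v$, even if some $t_e$ vanish.
\end{proof}

We can therefore define $I:W(n)\to A(n)^*=H(n)$ by
\[
I(j\otimes c)(\alpha)=\Pf_{j\times c}\gamma_T^*\alpha .
\]
This formula respects the relation $\sim$ and the action of $S_n$.

\begin{prop}
\label{key}
The map $I:W\to H$ is a surjective quasi-isomorphism of operads, and $I\iota$
sends each cycle to its class.
\end{prop}

\begin{proof}
Since $\alpha$ is closed, Lemma~\ref{stokes} gives $I\partial=0$. On trees
with one vertex, $I$ is ordinary integration, which proves the last
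assertion. As $\iota$ is a quasi-isomorphism, $I$ is a surjective
quasi-isomorphism of complexes.

It remains to treat composition. Insert $(w_a,\mu_a)\in F(k)$, dilated by
$t$, into the $i$th disk of $(z_p,\lambda_p)\in F(m)$. The resulting disks
are
\[
(z_p,\lambda_p)\quad(p\ne i),\qquad (z_i+t\lambda_iw_a,\;t\lambda_i\mu_a).
\]
Pull back the generators of $A(m+k-1)$ and restrict to $t=0$. Those involving
only disks $p\neq i$ are unchanged, and the others become
\begin{align*}
d\log(t\lambda_i\mu_a)\big|_{t=0}&=d\log\lambda_i+d\log\mu_a,\\
d\log\bigl(t\lambda_i(w_a-w_b)\bigr)\big|_{t=0}
   &=d\log\lambda_i+d\log(w_a-w_b),\\
d\log(z_i+t\lambda_iw_a-z_p)\big|_{t=0}&=d\log(z_i-z_p).
\end{align*}
Hence every $\alpha\in A(m+k-1)$ restricts to a finite sum
$\sum\alpha'\wedge\alpha''$ with $\alpha'\in A(m)$ and $\alpha''\in A(k)$.

Now let $T$ be obtained by grafting $T''$ to the $i$th leaf of $T'$, with new
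edge $e$. Then $\gamma_T$ is $\gamma_{T'}\times\gamma_{T''}$ followed by the
insertion just considered, with $t=t_e$. Therefore
\[
\gamma_T^*\alpha\big|_{t_e=0}
 =\sum\gamma_{T'}^*\alpha'\wedge\gamma_{T''}^*\alpha''
\]
where the other edge parameters are positive, and so everywhere by continuity
of the coefficients. Fubini's formula gives, for $\xi\in W(m)$ and
$\zeta\in W(k)$,
\[
I(\xi\circ_i\zeta)(\alpha)=\sum I(\xi)(\alpha')\,I(\zeta)(\alpha'').
\]
Thus $I(\xi\circ_i\zeta)$ depends only on $I(\xi)$ and $I(\zeta)$. We may
then assume that $\xi=\iota c'$ and $\zeta=\iota c''$ for cycles $c'$ and
$c''$. In that case
\[
\iota(c'\circ_ic'')-\xi\circ_i\zeta=\partial([01]\otimes c'\otimes c''),
\]
and applying $I$ gives
$I(\xi\circ_i\zeta)=[c']\circ_i[c'']=I(\xi)\circ_iI(\zeta)$.
\end{proof}

\section{Topological field theories}

\subsection{The algebraic form of the theorem}

Let $\PP(n)$ be the moduli space of Riemann spheres with $n+1$ labeled,
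holomorphically embedded unit disks with disjoint interiors. Sewing makes
$\PP$ an operad. A point of $F(n)$, together with the disk $w\mapsto1/w$ at
infinity, is a point of $\PP(n)$. This defines a smooth morphism of operads
$F\to\PP$.

\begin{df}[\cite{g,kvz}]
\label{tcft}
A (tree level, $c=0$) \emph{TCFT} consists of a complex $V$, the \emph{BRST
complex}, and $S_n$-equivariant forms $\Omega_n$ on $\PP(n)$ with values in
$\Hom(V^{\otimes n},V)$, of total degree zero, such that
\[
d_{\rm DR}\Omega_n=d_{\rm BRST}\Omega_n,\qquad
\circ_i^*\,\Omega_{m+k-1}=\Omega_m\circ_i\Omega_k .
\]
\end{df}

By the formulas of Stokes and Fubini, $c\mapsto\int_c\Omega_n$ makes $V$ an
algebra over $C_\bullet(\PP)$, hence over $C$. The \emph{standard G-algebra
structure} on the cohomology of $V$ is the resulting action of $e_2\to H$.

\begin{thm}
\label{main}
The BRST complex of a TCFT is a $G_\infty$-algebra, and this structure
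induces the standard G-algebra structure on its cohomology. The operations
are integrals of the forms $\Omega_n$ over chains which do not depend on the
theory. The same holds with $G_\infty$ replaced by any quasi-free operad
$\QQ$ with a morphism to $e_2$.
\end{thm}

\begin{proof}
Let $p$ be the composite $\QQ\to e_2\to H$. By Proposition~\ref{key} and
Lemma~\ref{lift}, $p=I\phi$ for a morphism $\phi:\QQ\to W$. Then $\QQ$ acts
on $V$ through $\pi\phi:\QQ\to C$. If $q\in\QQ$ is a cycle, then $\phi(q)$ is
homologous to $\iota\pi\phi(q)$. The class of $\pi\phi(q)$ is therefore
$I\iota\pi\phi(q)=I\phi(q)=p(q)$, which identifies the action on cohomology.
\end{proof}

\begin{rem}
The maps $C\leftarrow W\to H$ show that framed disks in arities $n\ge2$ are
formal over $\nc$. Since $F$ acts on any double loop space, $\pi\phi$ also
makes its complex singular chains a $G_\infty$-algebra. Both statements were
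known, the second as a consequence of the first.
\end{rem}

\subsection{String vertices and the geometric form}

For $n\geq 2$, let $\MM(n)$ be the quotient of $\Conf_n$ by translations and
positive dilations, and $\FF(n)$ its real Fulton--MacPherson
compactification. We use the following basic properties; see \cite{gj,sin}
and \cite[Chapter 5]{lv}.

\begin{enumerate}
\item[(a)] $\FF$ is an operad of compact smooth manifolds with corners, and
$\MM(n)$ is the interior of $\FF(n)$. Up to relabeling, the boundary
hypersurfaces are the images of the compositions $\circ_i$, which are
embeddings. A point on two of them is a composite of three elements, and its
two descriptions are the two ways of forming this composite.
\item[(b)] The directions $u_{ab}=(z_a-z_b)/|z_a-z_b|$ extend continuously to
$\FF(n)$. At $x\circ_iy$, the direction between two points of $y$ is read off
from $y$. Every other direction is read off from $x$, with all the points of
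$y$ replaced by the point $i$.
\end{enumerate}

\begin{prop}
\label{vertices}
There is a smooth morphism of operads $s:\FF\to D$ which is a homotopy
equivalence in each arity.
\end{prop}

\begin{proof}
For $x\in\FF(n)$, let $K(x)\subset(\nc\times\nr)^n$ be the set of centers and
radii $(z_a,r_a)$ with
\[
r_a>0,\qquad |z_a|+r_a<1,\qquad
\operatorname{Re}\bigl((z_a-z_b)\,\overline{u_{ab}(x)}\bigr)>r_a+r_b
\quad(a\ne b).
\]
The last inequality says that the projection of the disk $a$ to the line
$\nr u_{ab}(x)$ lies strictly beyond that of the disk $b$. Thus $K(x)$ is a
convex subset of $D(n)$, it depends equivariantly on $x$, and the condition
$\delta\in K(x)$ is open in $(x,\delta)$. For $x\in\MM(n)$ it is nonempty:
take small disks centered at a representative of $x$ inside the unit disk.
Moreover,
\begin{equation}
\label{closed}
K(x)\circ_iK(y)\subset K(x\circ_iy).
\end{equation}
Indeed, by (b), the inequality for two disks of the inner configuration is
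just multiplied by $r_i$. Any other two disks lie in two different disks of
the outer configuration, and inherit their separation.

We construct $s$ with $s(x)\in K(x)$ by induction on $n$. On the boundary of
$\FF(n)$, which is empty for $n=2$, we must take
$\sigma(x\circ_iy)=s(x)\circ_is(y)$. By (a) and the induction hypothesis,
$\sigma$ is well defined, equivariant and smooth on each hypersurface. By
\eqref{closed}, $\sigma(q)\in K(q)$ at every boundary point $q$.

Near any $q\in\FF(n)$ there is a smooth map $s_q$ to $(\nc\times\nr)^n$ which
agrees with $\sigma$ on the boundary and satisfies $s_q(q)\in K(q)$. At an
interior point, take a constant on a neighborhood missing the boundary. At a
boundary point, take a chart $[0,1)^k\times\nr^l$ centered at $q$, let $R_S$
put the coordinates in $S\subset\{1,\dots,k\}$ equal to zero, and set
\[
s_q=\sum_{S\ne\emptyset}(-1)^{|S|+1}\,\sigma\circ R_S .
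\]
On the $j$th face, all terms but $S=\{j\}$ cancel in pairs, so $s_q=\sigma$
there. By openness, $s_q(x)\in K(x)$ for $x$ near $q$. Glue the $s_q$ by a
partition of unity and average over $S_n$. Both steps take convex
combinations, so they preserve the boundary values and the condition
$s(x)\in K(x)$. This completes the induction.

Finally, let $x\in\MM(n)$. The segment from a representative of $x$ to the
centers of $s(x)$ stays in $\Conf_n$, because
$\operatorname{Re}((z_a-z_b)\overline{u_{ab}(x)})>0$ along it. So the
composite of $s|_{\MM(n)}$ with the projection $D(n)\to\MM(n)$ is homotopic
to the identity. This projection and the inclusion $\MM(n)\subset\FF(n)$ are
homotopy equivalences, and hence so is $s$.
\end{proof}

A \emph{reduced TCFT} \cite{kvz} is defined as in Definition~\ref{tcft}, with
$\FF$ in place of $\PP$.

\begin{crl}
\label{geom}
Every TCFT is a reduced TCFT with the same BRST complex $V$. In particular,
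$V$ is an algebra over $C_\bullet(\FF)$, and this action induces the standard
G-algebra structure on cohomology.
\end{crl}

\begin{proof}
Pull the forms $\Omega_n$ back along the smooth morphism of operads
$\FF\to D\to\PP$ and integrate. The map $s$ identifies $H_\bullet(\FF)$ with
$e_2$.
\end{proof}

\begin{rem}
The composite $\FF\to\PP$ is a system of genus zero string vertices in the
sense of \cite{kvz}. The operations written down there are the integrals
$\int_\Gamma s^*\Omega_n$ over the Getzler--Jones cells $\Gamma$. Stokes'
formula turns each valid incidence relation among these cells into the
corresponding identity, among them the homotopy commutativity, associativity,
Leibniz and Jacobi identities of \cite{kvz}. We make no claim about string
vertices in higher genus, which the theorem does not involve.
\end{rem}

\end{document}
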